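\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\BL}{\mathbb L}
\newcommand{\BP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\FM}{\mathfrak M}
\newcommand{\RM}{\mathbb R\mathcal M}
\newcommand{\sK}{\mathsf K}
\newcommand{\sD}{\mathsf D}
\newcommand{\lHom}{\mathcal{H}om}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\RR}{\mathrm{RR}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
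\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Th}{th}

\title[Virtual Berezin integration and stable supermaps]{Virtual Berezin integration and the Mumford isomorphism for stable supermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruzzo, Hern\'andez Ruip\'erez, Pavia and Ricolfi have constructed a perfect obstruction theory on the superstack of stable supermaps to a smooth projective superscheme $Y$ of dimension $r|s$, and have computed its rank. We compute its Berezinian, and we show that cohomology classes with values in this line bundle can be integrated.

The integral comes from a canonical morphism from the virtual Berezinian to the dualizing complex. This morphism is invertible exactly where there are no odd obstructions, and on odd tangent bundles it recovers integration against the Behrend--Fantechi class. The formula for the Berezinian extends the super Mumford isomorphism, boundary terms included, from a point to every target. It shows that the moduli superstacks are virtually Calabi--Yau, up to fixed boundary and puncture factors, if and only if $Y$ is Calabi--Yau and $r-s=5$. For an ordinary Calabi--Yau target, the resulting volumes in genus one are the elliptic genus and the Euler number.
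\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}
Let $Y$ be a smooth projective complex superscheme of dimension $r|s$. Fix a genus $g$, numbers $\mathfrak n=(n_\NS,n_\RR)$ of Neveu--Schwarz and Ramond--Ramond punctures, and a curve class $\beta$. Stable supermaps to $Y$ of this type form a Deligne--Mumford superstack of finite type, which is proper if $s=0$ \cite{BH}. The main theorem of \cite{BHPR} equips it with a quasi-smooth derived enhancement
\[
\RM=\RM_{g,\mathfrak n}(Y,\beta),
\]
hence with a perfect obstruction theory, and determines the rank of that theory.

In ordinary geometry one constructs a perfect obstruction theory in order to integrate against it \cite{BF}. On a supermanifold, integration is defined on the Berezinian of the cotangent bundle. So the theorem just quoted raises two questions. Is there a virtual Berezin integral on the cohomology of
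\[
K_{\RM}=\Ber(\BL_{\RM})\,?
\]
And what is this line bundle? We answer both, for all $Y$, $g$, $\mathfrak n$ and $\beta$.

Earlier enumerative constructions take place on the bosonic reduction. Ke\ss ler, Sheshmani and Yau \cite{KSY} define genus zero invariants by postulating a localization formula, and Dang \cite{Da} defines fundamental classes of superstacks by d\'evissage. Our integral is defined on the derived superstack itself. As for the second question, the answer is known when $Y$ is a point. It is the super Mumford isomorphism, due to Voronov \cite{Vo} for smooth SUSY curves and to Felder, Kazhdan and Polishchuk \cite[Thm.~B]{FKP} for stable ones.

\subsection{Virtual Berezin integration}
An ordinary quasi-smooth derived scheme is Gorenstein, so its virtual canonical bundle can be integrated by Serre duality. This fails in supergeometry, because the Koszul complex of an odd equation is infinite. We show that one still has a morphism in the direction needed for integration.

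Call a derived Deligne--Mumford superstack \emph{embeddable} if it has an unramified morphism to a smooth Deligne--Mumford superstack. Write $K_X=\Ber(\BL_X)$, and let $\sD_X$ be the dualizing complex of $X$.

\begin{thm}[Theorem~\ref{thm:class}, Propositions~\ref{prop:family}--\ref{prop:BF}]\label{main1}
Let $X$ be an embeddable quasi-smooth derived Deligne--Mumford superstack of virtual dimension $p|q$. There is a canonical morphism
\[
c_X\colon \Pi^qK_X[p]\longrightarrow \sD_X,
\]
independent of the embedding. It defines an integral $\int_X\colon H^p_Z(X,K_X)\to\C$ for every proper closed $Z\subset X$, and it has the following properties.
\begin{enumerate}
\item If $X$ is cut out in a smooth superscheme by even functions $f_1,\dots,f_a$ and odd functions $\eta_1,\dots,\eta_b$, then $c_X$ is the residue symbol $\eta_1\cdots\eta_b/(f_1\cdots f_a)$.
\item If $X$ is proper and quasi-smooth over a smooth superscheme, the integrals over the fibres are the specializations of one relative integral.
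\item The morphism $c_X$ is invertible near a point if and only if the obstruction space at that point is purely even. This holds if and only if $\OO_X$ has bounded cohomology near the point.
\item Let $X_0$ be an ordinary proper quasi-smooth derived scheme of virtual dimension $p$, closed in a smooth variety $M$. Then $K_{\Pi TX_0}$ is canonically trivial, and
\[
\int_{\Pi TX_0}\alpha=\pm\int_{[X_0]^{\mathrm{vir}}}\alpha\qquad\text{for all }\alpha\in H^p(M,\Omega_M^p).
\]
\end{enumerate}
\end{thm}

The local formula (1) does not determine $c_X$. For example, let $X_0$ be the derived zero locus of the zero section of a vector bundle on a projective manifold. Then $c_{\Pi TX_0}$ vanishes locally, while by (4) it integrates against the Euler class of the bundle. Statement (3) shows that the usual virtual structure sheaf $\sum_i(-1)^i[\mathcal H^{-i}(\OO_X)]$ is an infinite sum as soon as there is an odd obstruction. We have not removed the embeddability hypothesis, but it holds for all the moduli superstacks of \cite{BHPR}.

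\subsection{Application to stable supermaps}
Let $\pi\colon\mathcal C\to\RM$ be the universal curve, $\omega$ its relative dualizing sheaf, $P_i$ its Neveu--Schwarz punctures, and $\phi\colon\mathcal C\to Y$ the universal map. For a line bundle $L$ on $\mathcal C$, put
\[
\lambda=\Ber(\pi_*\OO_{\mathcal C}),\qquad \Nm(L)=\Ber(\pi_*L)\otimes\lambda^{-1},\qquad \Psi=\bigotimes_i\Pi P_i^*\omega .
\]
The line bundles $\OO(\Delta_\NS)$ and $\OO(\Delta_\RR)$ are pulled back from the superstack of prestable SUSY curves, where $\Delta_\NS$ and $\Delta_\RR$ are the divisors of the two kinds of node.

\begin{thm}[Section~\ref{sec:proof2}]\label{main2}
Let $Y$ be a nonempty smooth projective superscheme of dimension $r|s$.
\begin{enumerate}
\item For all $(g,\mathfrak n,\beta)$, the derived superstack $\RM$ is embeddable. It therefore carries a canonical virtual Berezin integral.
\item For all $(g,\mathfrak n,\beta)$, there is a canonical isomorphism of line bundles on $\RM$,
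\[
K_{\RM}\;\cong\;\lambda^{5-r+s}\otimes\Nm(\phi^*K_Y)\otimes\Psi\otimes\OO(-2\Delta_\NS-\Delta_\RR).
\]
\item The line bundle $K_{\RM}(2\Delta_\NS+\Delta_\RR)\otimes\Psi^{-1}$ is trivial for all $(g,\mathfrak n,\beta)$ if and only if $K_Y$ is trivial and $r-s=5$.
\end{enumerate}
\end{thm}

The target need not be split or convex, and both kinds of puncture are allowed. For $s=0$, the condition in (3) is the critical real dimension ten of the superstring.

The two constructions combine to give numbers. Let $Y$ be an ordinary smooth projective variety of dimension $r$ with a trivialization of $K_Y$. Let $E$ be an elliptic curve with a nonzero $1$-form $dz$ and Weierstrass function $\wp$. A point $z_0\in E[2]$ defines a spin structure $\OO_E([z_0]-[0])$, hence a SUSY curve $C$, which we puncture at the origin. Let $X_C$ be the derived fibre of $\RM_{1,(1,0)}(Y,0)$ over $C$. The relative form \eqref{eq:relative} of Theorem~\ref{main2}(2) gives a trivialization $\mu_C$ of $K_{X_C}$.

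\begin{thm}[Section~\ref{sec:genus1}]\label{main3}
Let $x_1,\dots,x_r$ be the Chern roots of $T_Y$. Then
\[
\pm\int_{X_C}\mu_C=
\begin{cases}
\displaystyle\int_Y\prod_{i=1}^r x_i\sqrt{\wp(x_i)-\wp(z_0)}&\text{if }z_0\neq0,\\[3mm]
\chi_{\mathrm{top}}(Y)&\text{if }z_0=0,
\end{cases}
\]
where each factor of the product is expanded as a power series with constant term $1$.
\end{thm}

The first expression is Ochanine's elliptic genus. For a K3 surface it equals $24\,\wp(z_0)$, so the volume varies with the modulus of $C$. In the second case the odd obstruction space has dimension $r$ at every point. The idea that a genus is the volume of a derived mapping space is due to Costello \cite{Co}, who obtained the Witten genus in this way from Batalin--Vilkovisky quantization.

\subsection{Structure of the paper}
Section~\ref{sec:background} collects what we need on Berezinians and duality. Section~\ref{sec:integral} constructs the integral. Section~\ref{sec:RR} computes the Berezinian of the cohomology of a vector bundle on a family of singular supercurves. Section~\ref{sec:maps} proves Theorems~\ref{main2} and~\ref{main3}. Two technical arguments are deferred to Appendix~\ref{app}.

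\subsection*{Conventions and notations}
We work over $\C$, in the framework of \cite[\S\S4--5]{BHPR}. Derived superstacks are locally almost of finite type. Morphisms of modules are even, and pushforwards, tensor products and $\lHom$ are derived. The Berezinian of a vector bundle is regarded as an even line bundle. The symbol $\pm$ denotes a sign that depends only on ranks and dimensions. We take $\beta$ modulo homological equivalence, so that it is locally constant in families.

\section{Background: Berezinians and dualizing complexes}\label{sec:background}

\subsection{Berezinians of perfect complexes}
Let $E$ be a vector bundle of rank $a|b$ on a superscheme, and put $\sK(E)=\Pi^b\Ber(E)[a]$. The homological description of the Berezinian \cite{OP} reads
\[
\sK(E)^{-1}=\lHom_{\Sym E}(\OO,\Sym E).
\]
If $E$ has weight $1$, this object has weight $b-a$. We call the evaluation map $\sK(E)^{-1}\to\Sym E$ the \emph{Koszul class}. Both $\sK$ and the Koszul class are symmetric monoidal for direct sums. They extend to derived bases by pullback from $B\GL(a|b)$.

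The $K$-theory of a connective superalgebra $A$ is the group completion of its vector bundles, since $A$ and $\Pi A$ generate a bounded weight structure on perfect modules. So, as for the determinant \cite{STV,He}, the functor $\sK$ extends to perfect complexes, multiplicatively in fibre sequences and compatibly with pullback. We write $\sK_X=\sK(\BL_X)=\Pi^qK_X[p]$.

\subsection{Dualizing complexes}
We use Grothendieck duality for ordinary derived schemes \cite[Vol.~I, Part~II]{GR}. Dualizing complexes are locally bounded below and are compatible with \'etale maps and products. Proper morphisms have transitive trace maps, and for a finite morphism the trace identifies the dualizing complex of the source with $\lHom(\OO,-)$ of that of the target. These facts pass to Deligne--Mumford stacks by \'etale descent. In characteristic zero, traces for proper morphisms of such stacks come from the coarse spaces.

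Let $W$ be a derived Deligne--Mumford superstack. Its \'etale topos with the sheaf $\OO_W^{\mathrm{even}}$ is an ordinary derived stack $W^{\mathrm{ev}}$, over which $\OO_W$ is almost perfect. Put
\[
\sD_W=\lHom_{\OO_W^{\mathrm{even}}}(\OO_W,\sD_{W^{\mathrm{ev}}}).
\]
This complex is locally bounded below and has the following properties.
\begin{itemize}
\item[(D1)] An unramified morphism $j\colon W\to W'$ has a trace $\tr_j\colon\sD_W\to j^{-1}\sD_{W'}$, which identifies $\sD_W$ with $\lHom_{j^{-1}\OO_{W'}}(\OO_W,j^{-1}\sD_{W'})$. These traces are transitive.
\item[(D2)] For smooth $M$ one has $\sD_{W\times M}=\sD_W\boxtimes\sD_M$ and $\tr_{j\times1}=\tr_j\boxtimes1$. The complex $\sD_M$ is invertible.
\item[(D3)] Proper morphisms $f$ have transitive traces $\tr_f\colon f_*\sD_W\to\sD_{W'}$. The traces of the thickenings of a proper closed $Z\subset W$ give a map $H^0_Z(W,\sD_W)\to\C$.
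\end{itemize}
Indeed, (D1) and (D3) follow from the ordinary statements by adjunction. For (D2) one uses that $(W\times M)^{\mathrm{ev}}\to W^{\mathrm{ev}}\times M^{\mathrm{ev}}$ is finite, and that $M$ is locally the product of a smooth scheme and the spectrum of an exterior algebra. The $\lHom$ in (D1) commutes with inverse images of sheaves, because its first argument is almost perfect and its second is bounded below.

\section{Virtual Berezin integration}\label{sec:integral}

\subsection{Thom classes}
Let $P=\C[y_1,\dots,y_a\,|\,\xi_1,\dots,\xi_b]$. A morphism $A\to B$ of sheaves of connective derived superalgebras is a \emph{Koszul quotient} of codimension $a|b$ if it is locally a base change of the augmentation $P\to\C$. Thus, locally,
\begin{equation}\label{eq:koszul}
B=A[\epsilon_1,\dots,\epsilon_a,u_1,\dots,u_b],\qquad d\epsilon_i=f_i,\quad du_k=\eta_k,
\end{equation}
with $f_i$ even and $\eta_k$ odd. The new variables have degree $-1$. The $\epsilon_i$ are exterior variables and the $u_k$ are polynomial variables.

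We use the derived deformation to the normal bundle \cite{KR,BBH}. (Clausen and Scholze \cite{CS} use such a deformation to identify the dualizing sheaf of a smooth morphism.) Give $t$ weight $-1$. The functor $Q\mapsto(Q/t)_0$, from graded $A[t]$-algebras to $A$-algebras, has a left adjoint. Its value at $B$ is the \emph{Rees algebra} $R=R_{B/A}$. This algebra commutes with base change, and the universal property gives
\[
R_{\C/P}=\C[t,y',\xi'],\qquad y_i=ty_i',\quad\xi_k=t\xi_k',
\]
with $y_i'$ and $\xi_k'$ of weight $1$. Hence, for every Koszul quotient,
\[
R/(t-1)=A,\qquad R/t=\Sym_B(\BL_{B/A}[-1]),
\]
and the natural map $R\to B[t]$ is a Koszul quotient with local equations $y',\xi'$.

\begin{lemma}\label{lem:rigid}
Let $\mathcal L$ be a $B$-module, placed in weight $w=b-a$. Reduction modulo $t$ is an equivalence from the space of graded $R$-linear maps $\mathcal L[t]\to R$ to the space of graded $R/t$-linear maps $\mathcal L\to R/t$.
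\end{lemma}

\begin{proof}
By adjunction, we must show that $\lHom_R(B[t],R)_w\to\lHom_R(B[t],R/t)_w$ is an equivalence. This is a local question.

Let $Q$ be $R$ or $R/t$, and put $\Gamma Q=Q\otimes_R\bigotimes_i\operatorname{fib}(R\to R[1/y_i'])$. Since $y_i'$ vanishes in $B[t]$, we have $\lHom_R(B[t],Q)=\lHom_R(B[t],\Gamma Q)$. For $P\to\C$,
\[
\Gamma R=\frac1{y_1'\cdots y_a'}\,\C[t,\xi',1/y_1',\dots,1/y_a']\,[-a].
\]
This module has weights at most $w$. Its part of weight $w$ is the line spanned by $\xi_1'\cdots\xi_b'/(y_1'\cdots y_a')$, and $P$ acts on that line through $\C$. By base change, in general, $\Gamma Q$ has weights at most $w$, and $(\Gamma R)_w\to(\Gamma(R/t))_w$ is an equivalence.

The Koszul resolution builds $B[t]$ from $R$ by attaching free modules with generators of positive weight. These have no nonzero maps of weight $w$ to any shift of $\Gamma Q$. So $\lHom_R(B[t],\Gamma Q)_w=(\Gamma Q)_w$, and the lemma follows.
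\end{proof}

\begin{definition}
Lift the Koszul class $\sK(\BL_{B/A})\to R/t$ by Lemma~\ref{lem:rigid}, and set $t=1$. The resulting $A$-linear map
\[
\Th_{B/A}\colon\sK(\BL_{B/A})\longrightarrow A
\]
is the \emph{Thom class} of $A\to B$.
\end{definition}

Thom classes commute with arbitrary base change. The construction also applies to graded algebras with homogeneous equations, and the class is then homogeneous. For $P\to\C$, the lift is the Koszul class in the variables $y',\xi'$, so the Thom class is the Koszul class. Therefore, in the model \eqref{eq:koszul}, it is given up to sign by
\begin{equation}\label{eq:local}
\epsilon_1\cdots\epsilon_a\longmapsto\eta_1\cdots\eta_b,\qquad\text{every other monomial in }\epsilon,u\longmapsto0.
\end{equation}
This map is what we mean by the residue symbol $\eta_1\cdots\eta_b/(f_1\cdots f_a)$.

\begin{lemma}\label{lem:trans}
Let $A\to B\to C$ be Koszul quotients. Then $\Th_{C/A}$ is homotopic to the composite
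\[
\sK(\BL_{C/A})=\sK(\BL_{B/A})\otimes_B\sK(\BL_{C/B})\xrightarrow{1\otimes\Th_{C/B}}\sK(\BL_{B/A})\xrightarrow{\Th_{B/A}}A.
\]
\end{lemma}

\begin{proof}
Locally we may lift the equations of $C$ from $B$ to $A$. This shows that $A\to C$ is a Koszul quotient, and that
\[
R_{C/A}\longrightarrow R_{C/B}\longrightarrow C[t]
\]
are Koszul quotients with equations of weight $1$. Compose the Thom classes of these last two maps. The result is a graded map to $R_{C/A}$. Its source is an invertible $C[t]$-module generated in the weight $w$ attached to $A\to C$, so it is of the form $\mathcal L[t]$. At $t=1$ the map is the composite in the statement. By Lemma~\ref{lem:rigid}, it suffices to show that at $t=0$ it is the Koszul class.

At $t=0$ the sequence becomes $\Sym E\to\Sym(E/E')\to C$, for a vector bundle $E$ with a subbundle $E'$. It is therefore pulled back from the smooth classifying superstack of such flags. There $\lHom_{\Sym E}(\sK(E)^{-1},\Sym E)=\OO$ is concentrated in degree zero, so two such maps may be compared locally. Locally the flag splits, and the Koszul class is multiplicative for direct sums.
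\end{proof}

\subsection{The fundamental class}\label{sec:class}
By an \emph{immersion} we mean a morphism $j\colon W\to W'$ of quasi-smooth derived Deligne--Mumford superstacks such that $\BL_j[-1]$ is a vector bundle. Every unramified morphism from a quasi-smooth $W$ to a smooth $W'$ is an immersion.

For an immersion, $j^{-1}\OO_{W'}\to\OO_W$ is a Koszul quotient on the \'etale site of $W$. To see this, lift a local basis of $\BL_j[-1]$ to the fibre of this map. The Koszul quotient by these lifts maps to $\OO_W$. This map is an isomorphism on $\mathcal H^0$ near $W$ by Nakayama's lemma, and its cotangent complex vanishes, so it is an equivalence.

Twisting the Thom class by $\sK_{W'}$, we obtain $\Th_j\colon\sK_W\to j^{-1}\sK_{W'}$. Given $c\colon\sK_{W'}\to\sD_{W'}$, property (D1) provides a map $j^\sharp c\colon\sK_W\to\sD_W$, unique up to homotopy, such that
\begin{equation}\label{eq:sharp}
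\tr_j\circ j^\sharp c=c\circ\Th_j .
\end{equation}
Lemma~\ref{lem:trans} and (D1) give $(j'j)^\sharp=j^\sharp j'^\sharp$.

Let $M$ be smooth, with diagonal $\Delta$. The class $\Th_\Delta$ is locally a flat base change of a Koszul class, so (D1) and (D2) give $\sD_M\cong\sD_M\otimes\sD_M\otimes\sK_M^{-1}$. As $\sD_M$ is invertible, there is a unique isomorphism $c_M\colon\sK_M\to\sD_M$ with
\begin{equation}\label{eq:verdier}
\Delta^\sharp(c_M\boxtimes c_M)=c_M .
\end{equation}
This is Verdier's description \cite{Ve} of the usual duality isomorphism. It is compatible with \'etale maps and products. In coordinates, and up to sign, it gives the residue in the even variables and the Berezin integral in the odd ones.

\begin{lemma}\label{lem:graph}
Let $h\colon W\to M$ be an immersion with $M$ smooth, and let $\gamma\colon W\to W\times M$ be its graph. Then $\gamma^\sharp(c\boxtimes c_M)=c$ for every $c\colon\sK_W\to\sD_W$.
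\end{lemma}

\begin{proof}
We restrict all sheaves to the \'etale site of $W$. Twist the Thom class of $\OO_{M\times M}\to\OO_M$ by $\sK_M$ on the second factor, and apply $c_M$. This gives an $\OO_{M\times M}$-linear map $\kappa\colon\OO_M\to\OO_M\boxtimes\sD_M$. Tensoring along the first factor with an $\OO_M$-module $\mathcal F$, we get a map
\[
\kappa_{\mathcal F}\colon\mathcal F\longrightarrow\mathcal F\boxtimes\sD_M,
\]
natural in $\mathcal F$. If $\mathcal F$ is an $\OO_W$-module, then $\kappa_{\mathcal F}$ is $\OO_{W\times M}$-linear.

The graph $\gamma$ is the base change of $\Delta$ along $h\times1$. Hence $(c\boxtimes c_M)\circ\Th_\gamma=\kappa_{\sD_W}\circ c$, and by \eqref{eq:sharp} it suffices to prove that $\kappa_{\sD_W}=\tr_\gamma$. For $h=\mathrm{id}_M$ this is \eqref{eq:verdier}. In general, (D2), the naturality of $\kappa$ and the transitivity of traces give
\[
\tr_{h\times1}\circ\kappa_{\sD_W}=\kappa_{\sD_M}\circ\tr_h=\tr_\Delta\circ\tr_h=\tr_{h\times1}\circ\tr_\gamma .
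\]
By (D1) for $h\times1$, we may cancel $\tr_{h\times1}$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $X$ be embeddable and quasi-smooth. The homotopy class of $c_X=i^\sharp c_M$ does not depend on the immersion $i\colon X\to M$ into a smooth superstack. For every immersion $j\colon X'\to X$ one has $c_{X'}=j^\sharp c_X$.
\end{theorem}

\begin{proof}
Let $i_1\colon X\to M_1$ and $i_2\colon X\to M_2$ be two immersions. Factor $(i_1,i_2)$ as the graph $\gamma$ of $i_2$ followed by $i_1\times1$. Base change for Thom classes, (D2) and Lemma~\ref{lem:graph} give
\[
(i_1,i_2)^\sharp(c_{M_1}\boxtimes c_{M_2})=\gamma^\sharp\bigl(i_1^\sharp c_{M_1}\boxtimes c_{M_2}\bigr)=i_1^\sharp c_{M_1}.
\]
By symmetry, the left side also equals $i_2^\sharp c_{M_2}$. The last assertion follows from $(ij)^\sharp=j^\sharp i^\sharp$.
\end{proof}

\begin{definition}
The \emph{virtual Berezin integral} $\int_X\colon H^p_Z(X,K_X)\to\C$ is $c_X$ followed by the trace of (D3). It is a functional of parity $q$.
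\end{definition}

Theorem~\ref{main1}(1) is formula \eqref{eq:local}. We turn to the other three properties.

\subsection{Families and odd obstructions}
Let $X$ be embeddable, and let $f\colon X\to S$ be a proper quasi-smooth morphism to a smooth superscheme. By the projection formula, $f_*\sK_X=f_*\sK(\BL_f)\otimes\sK_S$. So we may define $\int_f\colon f_*\sK(\BL_f)\to\OO_S$ by $\tr_f\circ c_X=\int_f\otimes\,c_S$.

\begin{prop}\label{prop:family}
For every closed point $i\colon\{s\}\to S$, one has $i^*\int_f=\int_{X_s}$.
\end{prop}

\begin{proof}
Let $j\colon X_s\to X$ be the derived fibre. Then $\Th_j$ is the pullback of $\Th_i$. Theorem~\ref{thm:class} gives $\tr_j\circ c_{X_s}=c_X\circ\Th_j$ and $\tr_i=c_S\circ\Th_i$. Pushing forward to $S$, we find
\[
\textstyle\tr_i\circ\int_{X_s}=\tr_f\circ c_X\circ\Th_j=\int_f\otimes\,(c_S\circ\Th_i)=\tr_i\circ\, i^*\!\int_f .
\]
Now cancel $\tr_i$ by (D1).
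\end{proof}

\begin{prop}\label{prop:gorenstein}
For a closed point $x$ of an embeddable quasi-smooth $X$, the following are equivalent:
\begin{enumerate}
\item $c_X$ is an equivalence near $x$;
\item $\OO_X$ has bounded cohomology near $x$;
\item the obstruction space $H^1(x^*\BL_X^\vee)$ is purely even.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:gorenstein}.

\subsection{Comparison with the Behrend--Fantechi class}
For an ordinary derived scheme $X$, let $\Pi TX=\Spec_X\Sym(\Pi\BL_X)$ be the derived superscheme of maps $\mathbb A^{0|1}\to X$. Its cotangent complex is an extension of $\Pi\BL_X$ by $\BL_X$. So if $X$ is quasi-smooth of virtual dimension $p$, then $\Pi TX$ has virtual dimension $p|p$ and $K_{\Pi TX}$ is canonically trivial.

\begin{prop}\label{prop:BF}
Suppose moreover that $X$ is proper, and closed in a smooth variety $M$. Then $\int_{\Pi TX}\alpha=\pm\int_{[X]^{\mathrm{vir}}}\alpha$ for every $\alpha\in H^p(M,\Omega^p_M)\subset H^p(\Pi TM,\OO)$.
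\end{prop}

\begin{proof}
We use that cycle classes in the Hodge cohomology with supports of smooth varieties commute with pullback, proper pushforward and products \cite{CR}.

Let $V\subset W$ be a quasi-smooth closed immersion of ordinary derived schemes, of codimension $a$, with local equations $f_i$. Then $\Pi TV\subset\Pi TW$ has local equations $(f_i\,|\,df_i)$, and the Berezinian of its conormal bundle is trivial. The value of its Thom class at $1$ is an element
\[
u(V/W)\in H^a_V(W,\textstyle\bigwedge^a\BL_W),
\]
and this element commutes with base change. For the zero section of a vector bundle on a smooth variety, it is $df_1\cdots df_a/(f_1\cdots f_a)$ by \eqref{eq:local}, which is the cycle class up to sign. Berezin integration on $\Pi TM$ is integration of forms of top degree on $M$. Hence
\[
\int_{\Pi TX}\alpha=\pm\int_Mu(X/M)\,\alpha .
\]

Let $D\to\BP^1$ be the spectrum of the Rees algebra of $X\subset M$, glued to $M\times(\BP^1\setminus0)$. Its fibre at $0$ is the derived normal bundle $N$. The closure of $M\times(\BP^1\setminus0)$ in $D$ is the classical deformation space. Its fibre at $0$ is the normal cone $\mathsf C\subset N$, and $0_N^![\mathsf C]=[X]^{\mathrm{vir}}$. Choose a resolution $\widetilde D$ of this closure which is an isomorphism over $\BP^1\setminus0$, and whose fibre at $0$ is $\sum m_kD_k$ with all $D_k$ smooth.

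Let $u$ be the pullback of $u(X\times\BP^1/D)$ to $\widetilde D$. It has proper support. Integrate $u\,\alpha\,c_1(\OO_{\BP^1}(1))$, representing the last factor by the fibre at $1$ and then by the fibre at $0$. We obtain
\[
\int_Mu(X/M)\,\alpha=\sum_km_k\int_{D_k}u\,\alpha .
\]
On $D_k$ the class $u$ is pulled back from the zero section of $N$, so it is $\pm$ the cycle class of $0^!_N[D_k]$. Since $\sum m_k[D_k]$ pushes forward to $[\mathsf C]$, the right side is $\pm\int_{[X]^{\mathrm{vir}}}\alpha$.
\end{proof}

\section{The Berezinian of cohomology on singular supercurves}\label{sec:RR}

Let $\pi\colon C\to S$ be a flat projective morphism of noetherian superschemes. Assume that $\pi$ is smooth of relative dimension $1|1$ on a dense open subset of every fibre. For a coherent sheaf $F$ on $C$, flat over $S$, put
\[
\CB(F)=\Ber(\pi_*F),\qquad\lambda=\CB(\OO_C),\qquad\Nm(F)=\CB(F)\otimes\lambda^{-1}.
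\]

\begin{prop}\label{prop:RR}
For every vector bundle $V$ of rank $m|n$ on $C$ there is an isomorphism
\[
\rho_V\colon\CB(V)\xrightarrow{\ \sim\ }\Nm(\Ber V)\otimes\lambda^{m-n},
\]
compatible with base change and with isomorphisms of pairs $(C,V)$.
\end{prop}

Taking $V=L\oplus L'$, we see that $\Nm$ is multiplicative on even line bundles. That special case is the basis of the proofs of the super Mumford isomorphism \cite{Vo,FKP}. We need arbitrary rank and singular fibres, and we need a canonical isomorphism in order to descend to stacks.

\begin{proof}
Let $U$ be an open subset of the smooth locus of $\pi$, with a relative odd coordinate $\theta$. Thus $U\to\Spec\OO_S[\theta]$ is smooth of relative dimension $1|0$. Call \emph{modification} an isomorphism $e\colon V\dashrightarrow W$ of vector bundles, defined outside a relative effective Cartier divisor $H$ of $C$ with $H\subset U$.

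Suppose first that $e$ extends to a morphism $V\to W$, with cokernel $Q$. This morphism is injective on the fibres of $U$ over $\OO_S[\theta]$. By the local criterion of flatness, $\pi_*Q$ is locally free of finite rank over $\OO_S[\theta]$. A local homogeneous basis $(q_i)$ gives an $\OO_S$-basis made of the pairs $\{q_i,\theta q_i\}$. We list the even and the odd members of these pairs in the same order, and obtain a generator
\[
\langle Q\rangle_\theta\in\Ber(\pi_*Q).
\]
A change of the $q_i$ acts on this basis by a block triangular matrix. Its two diagonal blocks differ by a change of parity, so its Berezinian is $1$. Hence $\langle Q\rangle_\theta$ is well defined. It is multiplicative in short exact sequences.

Multiplication by $\langle Q\rangle_\theta$ is an isomorphism $\CB_\theta(e)\colon\CB(V)\to\CB(W)$, and these isomorphisms respect composition. An arbitrary modification is a fraction $V\hookleftarrow V(-kH)\to W$. So $\CB_\theta$ extends uniquely to all modifications, compatibly with composition and base change.

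Locally on $S$, the bundle $V$ has a \emph{frame}, by which we mean a modification $e\colon\OO_C^{m|n}\dashrightarrow V$ for some $(U,\theta,H)$. Indeed, in a given fibre choose a finite set $\Sigma$ of closed points which contains the nonsmooth points and meets every component. Then $V$ is trivial on a neighbourhood of $\Sigma$. A high power of an ample line bundle has an even section which vanishes outside this neighbourhood and is invertible along $\Sigma$. After shrinking $S$, its zero scheme $H$ is a relative Cartier divisor in the smooth locus, and there is an odd coordinate near $H$.

We have $\CB(\OO_C^{m|n})=\CB(\OO_C)\otimes\lambda^{m-n-1}$. Using a frame, define
\begin{equation}\label{eq:rho}
\rho_V=\bigl(\CB_\theta(\Ber e)\otimes1\bigr)\circ\CB_\theta(e)^{-1}.
\end{equation}
Lemma~\ref{lem:choices} in the appendix shows that this does not depend on $(U,\theta,H,e)$. So the local isomorphisms glue, and they have the stated compatibilities.
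\end{proof}

\section{Moduli of stable supermaps}\label{sec:maps}

\subsection{Prestable SUSY curves}
Let $\FM$ be the superstack of projective prestable SUSY curves of type $(g,\mathfrak n)$. It is smooth and algebraic. It is covered by the smooth morphisms $\mathcal V_k\to\FM$, where $\mathcal V_k$ classifies $k$ further Neveu--Schwarz punctures that make the curve stable \cite[\S6.1]{BHPR}. Let $D_\NS$ and $D_\RR$ be the divisors on the universal curve attached to the two kinds of puncture, and put $\Delta=\Delta_\NS+\Delta_\RR$. We use the following results of \cite[\S\S2--4, 6, 7]{FKP}.
\begin{itemize}
\item[(F1)] The odd sheaf $\omega$ is flat over the base and is invertible away from the Neveu--Schwarz nodes. Its square extends to a line bundle $\omega^2$. The versal deformation of a Neveu--Schwarz node is
\[
z_1z_2=-t^2,\qquad z_1\theta_2=t\theta_1,\qquad z_2\theta_1=-t\theta_2,\qquad\theta_1\theta_2=0.
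\]
There $\omega$ is generated by $s_i=[dz_i|d\theta_i]$ and $\theta_1s_1/z_1$, and $\omega^2$ is generated by $s_1^2/z_1$. The product of the parameters $t$ of all such nodes is a local equation of $\Delta_\NS$.
\item[(F2)] The sheaf of infinitesimal automorphisms of the universal curve is identified with the line bundle $\CA=\omega^{-2}(-D_\NS-2D_\RR)$. On the superstack of stable SUSY curves, the Kodaira--Spencer map is an isomorphism $T(-\log\Delta)\cong\pi_*\CA[1]$.
\item[(F3)] Let $D$ be the divisor of one puncture. For a Neveu--Schwarz puncture $P_i$, the structure derivation identifies $\pi_*\OO_D/\OO$ with $P_i^*\omega$. For a Ramond puncture, a standard odd coordinate gives a generator of $\pi_*\OO_D/\OO$ that is unique up to sign.
\end{itemize}

On the stable locus, the next statement is \cite[Thm.~B]{FKP}. We go through the argument, following \cite[\S8]{FKP}, because we need it on all of $\FM$.

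\begin{prop}\label{prop:prestable}
There is a canonical isomorphism $K_\FM\cong\lambda^5\otimes\Psi\otimes\OO(-2\Delta_\NS-\Delta_\RR)$.
\end{prop}

\begin{proof}
Let $D$ be the divisor of the new punctures on the curve over $\mathcal V_k$. The relative tangent bundle of $\mathcal V_k\to\FM$ is $\pi_*(\CA|_D)$. So (F2) and the sequence $0\to\CA(-D)\to\CA\to\CA|_D\to0$ identify the pullbacks of $K_\FM(\Delta)$ and $\CB(\CA)$ to $\mathcal V_k$. The Kodaira--Spencer map is compatible with forgetting punctures. Hence two such identifications agree on the dense open subset of the smooth superstack $\mathcal V_k\times_\FM\mathcal V_l$ where the new punctures are distinct. They therefore descend to $\FM$.

For the divisor $D$ of one puncture, $\Nm(\OO(-D))=\Ber(\pi_*\OO_D)^{-1}=\Pi(\pi_*\OO_D/\OO)$. So (F3) and the multiplicativity of $\Nm$ give
\[
K_\FM(\Delta)\cong\CB(\CA)\cong\lambda\otimes\Nm(\omega^2)^{-1}\otimes\Psi .
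\]
Put $F=\Pi\omega$. Relative duality gives $\CB(F)=\lambda^{-1}$, that is, $\Nm(F)=\lambda^{-2}$. Away from $\Delta_\NS$, the map $\rho_{F\oplus F}$ is an isomorphism $\Nm(F)^2\to\Nm(\omega^2)$. It remains to show that it extends to an isomorphism
\begin{equation}\label{eq:pole}
\Nm(F)^2(\Delta_\NS)\cong\Nm(\omega^2).
\end{equation}

We check this over the completed local ring $A$ of a closed point of a smooth chart. At a Neveu--Schwarz node put $O=A[[x,y]][\vartheta]/(xy-t)$. Let $O^\pm$ be the eigenspaces of the involution that changes the signs of $x$, $y$ and $\vartheta$. The substitution
\[
z_1=x^2,\qquad z_2=-y^2,\qquad\theta_1=x\vartheta,\qquad\theta_2=y\vartheta
\]
identifies the completed local ring of the curve with $O^+$. By (F1), it identifies $F$ with $O^-$ and $\omega^2$ with $O^+$, compatibly with multiplication.

Let $F'\subset F$ be the line bundle that is generated by $x+y$ at each Neveu--Schwarz node and equals $F$ at all other closed points. Choose a frame $e$ of $F'$. Away from $\Delta_\NS$, the zero locus of $x+y$ is a relative Cartier divisor in the smooth locus, with odd coordinate $\theta=x\vartheta$. There $e$ and $e^2$ are frames of $F$ and $\omega^2$. They give trivializations $\sigma_1$ of $\Nm(F)$ and $\sigma_2$ of $\Nm(\omega^2)$, and \eqref{eq:rho} sends $\sigma_1^2$ to $\pm\sigma_2$.

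The divisor of the frame of $F'$ contributes only units to $\sigma_1$ and $\sigma_2$. At a node, put $Q^\pm=(O/(x+y))^\pm$. These modules have $A$-bases $(1\,|\,x\vartheta)$ and $(x\,|\,\vartheta)$ respectively, and $x^2=-t$ in them. Hence
\[
\langle Q^+\rangle_\theta=[1\,|\,x\vartheta],\qquad\langle Q^-\rangle_\theta=[x\,|\,x^2\vartheta]=-t^{-1}[x\,|\,\vartheta].
\]
At this node $F/F'=Q^-$, while $\omega^2/F'^2$ is an extension of $Q^+$ by $Q^-$. So both $\sigma_1$ and $\sigma_2$ are a generator divided by an equation of $\Delta_\NS$. This proves \eqref{eq:pole}.
\end{proof}

\subsection{Vector bundles on the universal curve}
The next lemma lets us apply Proposition~\ref{prop:RR} over derived bases.

\begin{lemma}\label{lem:bun}
The derived superstack $\Bun_{m|n}$ of vector bundles of rank $m|n$ on the fibres of the universal curve over $\FM$ is a smooth algebraic superstack. In particular, it is underived.
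\end{lemma}

\begin{proof}
Its truncation is algebraic, by the usual atlas of open subsets of Quot superschemes; these exist by \cite[\S4]{BHP}. The truncation is smooth over $\FM$, because obstructions lie in the second cohomology of a curve.

The relative tangent complex of the derived functor at $V$ is $\pi_*\mathcal End(V)[1]$, which has amplitude $[-1,0]$. Its two cohomology groups at a point are the classical infinitesimal automorphisms and deformations of $V$. So the inclusion of the truncation is an equivalence on cotangent complexes. Both functors commute with Postnikov limits and with the pullbacks that define square-zero extensions. They agree on underived superalgebras, so induction along the Postnikov tower shows that they agree on all connective ones.
\end{proof}

\subsection{The integral and the virtual Mumford isomorphism}\label{sec:proof2}
We recall from \cite[Thm.~3 and \S6.3]{BHPR} that $\RM$ is a quasi-smooth derived Deligne--Mumford superstack. It is open in the derived superstack of maps from the universal curve over $\FM$ to $Y$. The projection $\tau\colon\RM\to\FM$ has cotangent complex $\BL_\tau=(\pi_*\phi^*T_Y)^\vee$.

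\begin{proof}[Proof of Theorem~\ref{main2}]
(1) Embed $Y$ in $\BP^{m|n}$. A map $\phi$ is determined by the line bundle $L=\phi^*\OO(1)$ and an even section of $L\otimes\C^{m+1|n}$. By stability, the line bundle $\mathcal H=\omega^2(D_\NS+D_\RR)\otimes L^3$ is relatively ample. Choose a quasi-compact open subset $\mathfrak P\subset\Bun_{1|0}$ which contains the image of $\RM$ and over which $\mathcal H$ is relatively ample.

Take $k\gg0$. Over $\mathfrak P$, the sheaves $G=\pi_*\mathcal H^k$ and $\pi_*(\mathcal H^k\otimes L)$ are then vector bundles, and $\pi^*G\to\mathcal H^k$ is surjective. So $L$ is a subbundle of $L'=\pi^*G^\vee\otimes\mathcal H^k\otimes L$, and $\pi_*L'$ is a vector bundle. Let $M$ be the total space of $\pi_*L'\otimes\C^{m+1|n}$ over $\mathfrak P$. It is smooth by Lemma~\ref{lem:bun}.

The natural morphism $\RM\to M$ is fully faithful on underived points, because $L\to L'$ remains injective after every base change. It is therefore unramified and preserves stabilizers. In particular, it lands in the open Deligne--Mumford locus of $M$.

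(2) The isomorphisms of Proposition~\ref{prop:RR} descend from smooth charts to $\Bun_{r|s}$ and $\Bun_{2|0}$. By Lemma~\ref{lem:bun}, we may pull them back to $\RM$. We get
\begin{equation}\label{eq:relative}
\Ber(\BL_\tau)=\CB(\phi^*T_Y)^{-1}\cong\lambda^{s-r}\otimes\Nm(\phi^*K_Y).
\end{equation}
Since $K_{\RM}=\tau^*K_\FM\otimes\Ber(\BL_\tau)$, Proposition~\ref{prop:prestable} gives the formula.

(3) The line bundle in question is $\lambda^{5-r+s}\otimes\Nm(\phi^*K_Y)$, so the two conditions are sufficient. Suppose conversely that it is always trivial.

Constant maps from a fixed smooth SUSY curve $C$ of genus zero, with three Neveu--Schwarz punctures, give a morphism $Y\to\RM$. As $R\Gamma(C,\OO_C)=\C$, the line bundle pulls back to $K_Y$. Hence $K_Y$ is trivial.

Next, take the constant maps with a fixed value from stable one-pointed spin curves of genus one with even spin structure. They are parametrized by an ordinary proper stacky curve. The spin structure is acyclic on every fibre, so $\lambda$ restricts to the Hodge bundle, which has positive degree. Since $\lambda^{5-r+s}$ is trivial, $r-s=5$.
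\end{proof}

\subsection{Volumes in genus one}\label{sec:genus1}
We use the notation of Theorem~\ref{main3}, and write $L=\OO_E([z_0]-[0])$. Thus $\OO_C=\OO_E\oplus\Pi L$, and $X_C$ is the derived superscheme of maps $C\to Y$ of degree zero. By \eqref{eq:relative} and the trivialization of $K_Y$, we have $K_{X_C}\cong\lambda^{-r}$. If $z_0\ne0$, then $L$ is acyclic and $\lambda=H^0(E,\Omega_E^1)$ is generated by $dz$. If $z_0=0$, then $\OO_C=\OO_E\oplus\Pi\OO_E$ and $\lambda$ is canonically trivial. In both cases this defines $\mu_C$.

\begin{proof}[Proof of Theorem~\ref{main3}]
The class in $H^1(E,\OO_E)$ dual to $dz$ defines a map $E\to B\mathbb G_a$, which is an isomorphism on the cohomology of structure sheaves. It identifies the derived scheme of maps $E\to Y$ of degree zero with the derived scheme of maps $B\mathbb G_a\to Y$. By \cite{BZN}, the latter is
\[
X=\Spec_Y\Sym(\Omega^1_Y[1]).
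\]
This is the derived zero locus of the zero section of $T_Y$. So $H^0(X,\OO_X)=\bigoplus_kH^k(Y,\Omega^k_Y)$, graded by the scaling action on $\mathbb G_a$, and $[X]^{\mathrm{vir}}=c_r(T_Y)\cap[Y]$.

\emph{The case $z_0=0$.} Here $C=E\times\mathbb A^{0|1}$, so $X_C=\Pi TX$. The curve has a global odd coordinate $\theta$. For every vector bundle $V$ on it, the sequence
\[
0\to\Pi(V/\theta V)\to V\to V/\theta V\to0
\]
trivializes $\CB(V)$. The maps $\CB_\theta(e)$ preserve these trivializations up to sign, and hence so does $\rho_V$. For $V=\phi^*T_Y$, the sequence pushes forward to the tangent sequence of $\Pi TX\to X$. So $\pm\mu_C$ is the canonical trivialization of $K_{\Pi TX}$. Proposition~\ref{prop:BF} now gives $\int_{X_C}\mu_C=\pm\int_Yc_r(T_Y)$.

\emph{The case $z_0\neq0$.} Composition with the projection $C\to E$ gives a morphism $X\to X_C$. It is bijective on points, and it is \'etale because $L$ is acyclic. So $X_C=X$.

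A vector bundle on $B\mathbb G_a$ is a vector bundle $V_0$ on the base with a nilpotent endomorphism $\alpha$. Its pullback $V_\alpha$ to $E$ has cohomology $[V_0\xrightarrow{\alpha}V_0]$, and $V_\alpha\otimes L$ is acyclic. We use the same symbol for its further pullback to $C$. The two-term complex gives a trivialization $\nu$ of $\CB(V_\alpha)^{-1}$.

On $X$ we have $\phi^*T_Y=V_\alpha$, where $\alpha$ is the Atiyah class of $T_Y$. So $\nu$ trivializes $K_X$. The presentation of $X$ as a zero locus gives a second trivialization, through $K_X=K_Y\otimes\det T_Y$. Both are homogeneous for the scaling action, and they agree up to sign on the truncation $Y$. Their ratio is thus a function of weight zero, and equals $\pm1$. The Thom class of $X\subset Y$ is the projection onto the top exterior power, so
\begin{equation}\label{eq:nu}
\int_Xh\,\nu=\pm\int_Yh\qquad\text{for }h\in\textstyle\bigoplus_kH^k(Y,\Omega^k_Y).
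\end{equation}

Let $\mu$ be the trivialization of $\CB(V)^{-1}$ that $\rho_V$ and $dz$ give for an $\SL_r$-bundle $V$. Both $\mu_C$ and $\nu$ are pulled back along the morphism $X\to[\widehat{\mathfrak{sl}}_r/\SL_r]$ defined by $\alpha$, where the hat denotes completion at $0$. So $\mu_C/\nu$ is the value at the Atiyah class of the invariant power series $\mu/\nu$. We compute this series on diagonal matrices.

Consider the abelian variety $J=\{(x_i)\in E^r:\sum x_i=0\}$. It carries the family of $\SL_r$-bundles $V=\bigoplus_i\OO_E([x_i]-[0])$. In the coordinate $z$, the completion of this family at the origin is $V_\alpha$ with $\alpha=\pm\operatorname{diag}(x_i)$. Where $V$ and $V\otimes L$ are both acyclic, $\CB(V)^{-1}$ has a canonical trivialization $\sigma$. As a rational section on $J$, it has divisor $\sum_i\{x_i=0\}-\sum_i\{x_i=z_0\}$. Near the origin, $\sigma=\pm x_1\cdots x_r\,\nu$.

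The section $\mu$ has neither zeros nor poles on $J$. Comparing divisors, we get
\[
(\mu/\sigma)^2=c\prod_i\bigl(\wp(x_i)-\wp(z_0)\bigr)
\]
for a constant $c$. Hence $(\mu/\nu)^2=c\prod_ix_i^2(\wp(x_i)-\wp(z_0))$. For the trivial bundle, $\mu=\pm\nu$ by \eqref{eq:rho}, so $c=1$. Invariant series evaluated at the Atiyah class give the corresponding characteristic classes of $T_Y$, and \eqref{eq:nu} finishes the proof.
\end{proof}

\appendix
\section{Deferred proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:gorenstein}}\label{app:gorenstein}
Functions that lift a basis of the cotangent space at $x$ define, \'etale locally, an immersion of $X$ into an affine superspace. Let $A$ be the henselian local ring of that superspace at the origin, with maximal ideal $\mathfrak m$ and coordinates $(x_1,\dots,x_m\,|\,\theta_1,\dots,\theta_n)$. The local ring $B$ of $X$ has the form \eqref{eq:koszul}, with all $f_i$ and $\eta_k$ in $\mathfrak m^2$. The obstruction space has dimension $a|b$.

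If $b=0$, then \eqref{eq:local} is the self-duality of a finite Koszul complex. So (3) implies (1). Since $\sD_X$ is locally bounded below and $\OO_X$ is connective, (1) implies (2).

For the last implication we adapt the mapping theorem of rational homotopy theory \cite{FH}. Suppose that $B$ has bounded cohomology and that $b>0$. The algebra $\Lambda=A/(x_1,\dots,x_m)=\C[\theta_1,\dots,\theta_n]$ is a perfect $A$-module. So $B'=B\otimes_A\Lambda=\Lambda[\epsilon,u]$ has cohomology in degrees $\geq-N$, for some $N$.

Let $\Lambda[v]$, with $dv_l=\theta_l$, be the Koszul resolution of $\C$. Setting $\theta=v=0$ defines a map of complexes
\[
B'\otimes_\Lambda\Lambda[v]\longrightarrow\C[\epsilon,u],
\]
whose target has zero differential. Write the image of $\eta_1$ in $\Lambda$ as $\sum_la_l\theta_l$, with even $a_l$ in the maximal ideal. Then $\zeta=u_1-\sum_la_lv_l$ is a cycle, and $\zeta^k$ maps to $u_1^k\neq0$. So no power of $\zeta$ is a boundary.

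Expand $\zeta^k$ in monomials in the $v_l$. Each coefficient is a sum of products of $k$ factors taken from $u_1$ and the $a_l$. In a nonzero product at most $n$ factors are $a_l$'s, so the coefficients lie in degrees $\leq n-k$. For $k>N+n$, the cycle $\zeta^k$ is therefore killed by
\[
B'\otimes_\Lambda\Lambda[v]\longrightarrow(\tau^{\geq-N}B')\otimes_\Lambda\Lambda[v].
\]
This map is a quasi-isomorphism, so $\zeta^k$ is a boundary. This contradiction shows that (2) implies (3). \qed

\subsection{Independence of the choices in Proposition~\ref{prop:RR}}

\begin{lemma}\label{lem:char}
Let $T$ be a semilocal supercommutative ring. Let $\chi_{m|n}\colon\GL_{m|n}(T)\to G$ be homomorphisms to an abelian group, compatible with $h\mapsto h\oplus1$ and such that $\chi_{0|1}=\chi_{1|0}^{-1}$. Then $\chi_{m|n}=\chi_{1|0}\circ\Ber$.
\end{lemma}

\begin{proof}
Elementary matrices become commutators after stabilization, so $\chi$ kills them. Block elimination writes any $h$ as a product of elementary matrices and a block diagonal matrix. The two blocks have entries in the commutative semilocal ring $T^{\mathrm{even}}$, over which every matrix of determinant $1$ is a product of elementary ones. If the blocks have determinants $d_0$ and $d_1$, then $\chi(h)=\chi_{1|0}(d_0)\chi_{0|1}(d_1)=\chi_{1|0}(d_0/d_1)$, and $d_0/d_1=\Ber h$.
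\end{proof}

\begin{lemma}\label{lem:choices}
The isomorphism \eqref{eq:rho} does not depend on $(U,\theta,H,e)$.
\end{lemma}

\begin{proof}
The construction commutes with base change. By Krull's intersection theorem, we may assume that $S=\Spec A$ with $A$ artinian local. Shrinking $U$ around $H$, or enlarging $H$ inside $U$, does not change \eqref{eq:rho}.

\emph{The coordinate.} Let $\theta$ and $\theta'$ be odd coordinates near $H$. For $x\in H$, let $T_x$ be the local ring of $C$ at the generic point of the component through $x$. Let $h\in\GL_{m|n}(T_x)$ have entries in $\OO_{C,x}$. Its cokernel $Q$ is free over $A[\theta]$ and over $A[\theta']$, with a common basis $(q_i)$. Put
\[
\delta_x(h)=\langle Q\rangle_{\theta'}/\langle Q\rangle_\theta\in A^\times .
\]
This is multiplicative in $h$. Every element of $\GL_{m|n}(T_x)$ is such a matrix divided by a scalar one, so $\delta_x$ extends to the whole group. It is compatible with stabilization. It is the Berezinian of the change of basis $(q_i,\theta q_i)\mapsto(q_i,\theta'q_i)$, so a change of parity inverts it. By Lemma~\ref{lem:char}, $\delta_x(h)=\delta_x(\Ber h)$.

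Let $h_x$ be the matrix of $e$ in a basis of $V$ at $x$. Replacing $\theta$ by $\theta'$ multiplies $\CB_\theta(e)$ by $\prod_x\delta_x(h_x)$, and it multiplies $\CB_\theta(\Ber e)$ by $\prod_x\delta_x(\Ber h_x)$. These factors cancel in \eqref{eq:rho}.

\emph{The frame.} Given two frames $e$ and $e'$, we may now use the same $H$ and the same $\theta$ for both. We may also take $U$ dense, with a finite complement $\Sigma$ that meets every component. Let $T$ be the semilocal ring of $C$ at $\Sigma$. Every $h\in\GL_{m|n}(T)$ is a modification of $\OO_C^{m|n}$, so we obtain homomorphisms
\[
\chi(h)=\CB_\theta(h)\in A^\times .
\]

We check the hypotheses of Lemma~\ref{lem:char}. Write $h$ as a fraction $\OO^{m|n}\hookleftarrow\OO^{m|n}(-kH')\to\OO^{m|n}$. On each of its two legs, adding a trivial summand preserves $\CB_\theta$, and in rank one a change of parity inverts it. Both statements hold up to a sign that depends only on the rank of the cokernel. The two cokernels have the same rank over $A$, by additivity of Euler characteristics, so these signs cancel.

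Hence $\chi(h)=\chi(\Ber h)$. Taking $h=e^{-1}e'$, we see that $e$ and $e'$ give the same map \eqref{eq:rho}.
\end{proof}

\end{document}
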